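# Lie algebras, algebraic exponentiation and the pentagon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Martínez and Van der Linden characterised Lie algebras as the only non-abelian locally algebraically cartesian closed variety of algebras over an infinite field of characteristic different from 2. Their proof uses a computer to show that 128 polynomial equations have no common solution. We give a short proof by hand, using the pentagon equation and a dimension count. We also correct their classification in characteristic 2, where there are three such varieties rather than two.

## 1. Introduction

Let $K$ be an infinite field. An *$n$-algebra* is a $K$-vector space with an $n$-linear operation. For algebras $B,X$ in a variety $\mathcal V$ of $n$-algebras, let $B\flat X$ be the kernel of $(1_B,0)\colon B+X\to B$, where $+$ is the coproduct in $\mathcal V$. The variety is *locally algebraically cartesian closed* (LACC) if the canonical map

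$$B\flat X+B\flat Y\longrightarrow B\flat(X+Y) \tag{1}$$

is always an isomorphism. This is the form of Gray's condition [7] used in [6, §2.6].

For $n=2$, write $x^2=xx$ and consider the varieties $\mathsf{Lie}\subseteq\mathsf{qLie}'\subseteq\mathsf{qLie}$ defined as follows:

- $\mathsf{qLie}$, the quasi-Lie algebras, is defined by $xy=-yx$ and the Jacobi identity;
- $\mathsf{qLie}'$ is its subvariety defined by $(xy)^2=0$;
- $\mathsf{Lie}$ is its subvariety defined by $x^2=0$.

They coincide unless $\operatorname{char}K=2$.

**Theorem.** *Let $\mathcal V$ be a variety of $n$-algebras over an infinite field, $n\ge1$. Then $\mathcal V$ is a non-abelian LACC category if and only if $n=2$ and $\mathcal V$ is $\mathsf{Lie}$, $\mathsf{qLie}'$ or $\mathsf{qLie}$. In characteristic 2 these three varieties are distinct.*

The setting of [6] is that of semi-abelian categories, in which $n=0$ adds nothing: the constant of a pointed variety is zero.

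### Previous results

Gray [8] proved that $\mathsf{Lie}$ is LACC. García-Martínez and Van der Linden obtained a partial converse for anticommutative algebras [5], and then the classification [6, Theorem 7.5]. The central step in [6] is a Gröbner basis computation with 128 equations in 16 unknowns, with further computations in positive characteristic. They ask for a less computational proof in [6, §8.2].

I know of no earlier proof that avoids a computer. The related characterisations of Lie algebras in [3] and [4] also use computer algebra. Mancini [10] recently gave new proofs of the commutative and anticommutative cases of the characterisation by action representability, but he deduces the remaining case from [4].

### What is new

1. **A proof by hand.** Section 3 replaces the computer calculations by three short lemmas of linear algebra, valid in every characteristic. The main implication in characteristic different from 2 is complete at the end of Section 4.
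2. **A correction in characteristic 2.** The list in [6] omits $\mathsf{qLie}'$, so that part of its statement is false as printed. The gap is in [6, Remark 6.2], which asserts that nontrivial identities of quasi-Lie algebras have nontrivial multilinear consequences. The identity $(xy)^2=0$ has none. Sections 5 and 6 establish the correct list.

The proof also applies to algebras with several operations (Section 7).

Besides elementary linear algebra and the Jordan–Hölder theorem, we use two textbook facts. Over an infinite field, the multihomogeneous components of an identity are identities, so the free algebras of a variety are graded by the degree in each generator. Also, a free Lie algebra embeds in the free associative algebra on the same generators.

## 2. The multilinear content of LACC

Varieties of 1-algebras are module categories, hence abelian. A variety whose operation is zero is also abelian. **In Sections 2–5 we therefore assume that $n\ge2$, that $\mathcal V$ is LACC, and that its operation is not identically zero.**

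Let $F(x_1,\dots,x_m)$ be the free algebra of $\mathcal V$, and let $P_m$ be its multilinear component. We regard elements of $P_m$ as $m$-linear operations. Put

$$E=P_2,\qquad d=\dim E.$$

Take one more generator $b$. Let $J\subseteq F(x_1,\dots,x_m,b)$ be spanned by the monomials containing some $x_i$. Let $J_i\subseteq F(x_i,b)$ be spanned by those containing $x_i$. Applying (1) repeatedly with $B=F(b)$ shows that

$$J\text{ is the coproduct of its subalgebras }J_1,\dots,J_m. \tag{2}$$

**Lemma 1.** *The linear map $\bigoplus_{i=1}^m P_m\otimes E\to P_{m+1}$ whose $i$-th component is*

$$p\otimes e\longmapsto p(x_1,\dots,e(x_i,b),\dots,x_m)$$

*is bijective.*

*Proof.* By (2), the $J_i$ generate $J$. A monomial of $J_i$ with no repeated variable is either $x_i$ or of the form $e(x_i,b)$. Taking multilinear components gives surjectivity.

For injectivity, let $\bar F$ be the quotient of $F(x_1,\dots,x_m)$ by the span of the monomials with a repeated variable. Then $P_m$ embeds in $\bar F$. Fix an index $i$ and a functional $\varphi\in E^*$. Define linear maps $\theta_j\colon J_j\to\bar F$ by

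$$\theta_i(e(x_i,b))=\varphi(e)x_i,\qquad \theta_j(x_j)=x_j\quad(j\ne i),$$

and by zero on all other multihomogeneous components.

Each $\theta_j$ kills products, since these have degree at least 2 in $x_j$. Products in its image also vanish. So the $\theta_j$ are homomorphisms, and by (2) they extend to a homomorphism $\theta\colon J\to\bar F$. It sends $p(x_1,\dots,e(x_j,b),\dots,x_m)$ to $\varphi(e)p$ if $j=i$. It sends this element to zero if $j\ne i$, because $\theta(x_i)=0$. Since $i$ and $\varphi$ are arbitrary, injectivity follows. ∎

Consequently

$$\dim P_m=d^{\,m-1}(m-1)!. \tag{3}$$

(The same dimensions arise in [3] under other hypotheses.) If $n\ge3$, there are no monomials of degree 2. Then $d=0$, so $P_n=0$ and the operation is zero, contrary to our assumption. Hence **$n=2$**, and $E$ is a nonzero space spanned by $xy$ and $yx$.

## 3. The space $E$ is one-dimensional

Write $x*_e y$ for $e(x,y)$. For a multilinear monomial $w$, let $\langle w\rangle$ be the span of the expressions obtained by replacing each product in $w$ by an arbitrary operation from $E$. The order of the two factors of a product does not affect $\langle w\rangle$, because $E$ is closed under $e\mapsto e^{\rm op}$, where $e^{\rm op}(x,y)=e(y,x)$.

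Apply Lemma 1 with $m=2$, letting each of $x,y,z$ play the role of $b$. It shows that each of

$$\langle (xy)z\rangle,\qquad \langle x(yz)\rangle,\qquad \langle (xz)y\rangle \tag{4}$$

is a copy of $E\otimes E$, and that **any two of them are complementary in $P_3$**. There is therefore a unique invertible operator $W$ on $E\otimes E$ such that, writing $W(u\otimes v)=\sum u'\otimes v'$,

$$(x*_u y)*_v z\equiv\sum x*_{u'}(y*_{v'}z)\pmod{\langle(xz)y\rangle}. \tag{5}$$

Let $W_{ij}$ denote $W$ acting on factors $i,j$ of $E^{\otimes3}$.

**Lemma 2 (pentagon equation).** $W_{23}W_{13}W_{12}=W_{12}W_{23}$.

*Proof.* Use variables $x,y,z,t$. Lemma 1 with $b=t$, together with (4), gives

$$P_4=\langle x(y(zt))\rangle\oplus R,\qquad \langle x(y(zt))\rangle\cong E^{\otimes3}.$$

Here $R$ is spanned by $\langle(x(zt))y\rangle$ and the monomials in which $t$ is multiplied directly with $x$ or with $y$.

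In any bracketing of $xyzt$, number the three operations from left to right. Use (5) to rebracket in two ways:

$$((xy)z)t\xrightarrow{W_{12}}(x(yz))t\xrightarrow{W_{13}}x((yz)t)\xrightarrow{W_{23}}x(y(zt)),$$

$$((xy)z)t\xrightarrow{W_{23}}(xy)(zt)\xrightarrow{W_{12}}x(y(zt)).$$

The terms discarded in these five steps lie, respectively, in

$$\langle((xz)y)t\rangle,\quad\langle(xt)(yz)\rangle,\quad\langle x((yt)z)\rangle,\quad\langle((xy)t)z\rangle,\quad\langle(x(zt))y\rangle.$$

The second, third and fifth spaces lie in $R$ by definition. For the other two, move $t$ inwards using (4):

$$\langle((xy)t)z\rangle\subseteq\langle((xt)y)z\rangle+\langle(x(yt))z\rangle\subseteq R,$$

$$\langle((xz)y)t\rangle\subseteq\langle((xt)z)y\rangle+\langle(x(zt))y\rangle+\langle(xz)(yt)\rangle\subseteq R.$$

Both routes therefore compute the projection onto $\langle x(y(zt))\rangle$ along $R$, so they agree. ∎

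Call a subspace $N\subseteq E$ *stable* if $W(E\otimes N)=E\otimes N$. The next proof borrows the first steps of the construction of a Hopf algebra from a solution of the pentagon equation, due to Baaj–Skandalis [1], Davydov [2] and Militaru [11].

**Lemma 3.** *There are stable subspaces $N\subset N'$ with $\dim N'=\dim N+1$.*

*Proof.* Write $W=\sum_i a_i\otimes c_i$, where $(a_i)$ and $(c_i)$ are linearly independent families in $\operatorname{End}E$. Let $A$ and $C$ be their spans. The pentagon equation can be written as $W_{13}W_{12}=W_{23}^{-1}W_{12}W_{23}$ or as $W_{23}W_{13}=W_{12}W_{23}W_{12}^{-1}$. These read

$$\sum_{i,j}a_ia_j\otimes c_j\otimes c_i=\sum_k a_k\otimes W^{-1}(c_k\otimes1)W,$$

$$\sum_{i,j}a_j\otimes a_i\otimes c_ic_j=\sum_k W(1\otimes a_k)W^{-1}\otimes c_k. \tag{6}$$

Hence $A$ and $C$ are closed under multiplication. Since $W$ is invertible, Cayley–Hamilton expresses $1\otimes1$ as a linear combination of positive powers of $W$. Thus $1\otimes1\in A\otimes C$, and both $A$ and $C$ contain $1$.

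Define a nonzero linear form $\varepsilon$ on $C$ by $1=\sum_k\varepsilon(c_k)a_k$. Applying it to the last factor of (6) gives

$$\sum_{i,j}\varepsilon(c_ic_j)\,a_j\otimes a_i=1\otimes1=\sum_{i,j}\varepsilon(c_i)\varepsilon(c_j)\,a_j\otimes a_i.$$

So $\varepsilon$ is multiplicative, and the left $C$-module $C$ has a one-dimensional quotient. But $C$ is a submodule of $\operatorname{End}E\cong E^{\oplus d}$. By Jordan–Hölder, the $C$-module $E$ has a one-dimensional composition factor $N'/N$. Every $C$-submodule of $E$ is stable, because $W\in A\otimes C$ is invertible and $E$ is finite-dimensional. ∎

**Lemma 4.** *If $N$ is stable, then $d$ divides $(\dim N)^2$.*

*Proof.* Let $M$ be the space of triples

$$(p_x,p_y,p_z)\in\langle(yz)x\rangle\times\langle(xz)y\rangle\times\langle(xy)z\rangle\quad\text{with}\quad p_x+p_y+p_z=0.$$

Permutations of $x,y,z$ act on $M$. Below, a subspace written as a subscript means the span over all operations in that subspace. Define $T_x,T_y,T_z\subseteq M$ by the respective conditions

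$$p_x\in(y*_Ez)*_Nx,\qquad p_y\in(x*_Ez)*_Ny,\qquad p_z\in(x*_Ey)*_Nz.$$

A permutation of the variables permutes these three subspaces accordingly.

By (5) and stability, $T_z$ is also defined by $p_x\in x*_E(y*_Nz)$. Interchanging $y$ and $z$ shows that $T_y$ is defined by $p_x\in x*_E(z*_Ny)$. By (4), projection to $p_x$ identifies $M$ with $E\otimes E$, where $x*_u(y*_vz)$ corresponds to $u\otimes v$. In these coordinates,

$$T_x=N^{\rm op}\otimes E,\qquad T_y=E\otimes N^{\rm op},\qquad T_z=E\otimes N.$$

Interchanging $x$ and $y$ maps $T_x\cap T_z=N^{\rm op}\otimes N$ isomorphically onto $T_y\cap T_z=E\otimes(N^{\rm op}\cap N)$. Hence

$$(\dim N)^2=d\cdot\dim(N^{\rm op}\cap N).\qquad∎$$

By Lemmas 3 and 4, $d$ divides two consecutive squares. These are coprime, so **$d=1$**.

## 4. The variety lies between $\mathsf{Lie}$ and $\mathsf{qLie}$

Since $d=1$, we have an identity $yx=s\,xy$ with $s\ne0$. The operator $W$ is a nonzero scalar with $W^3=W^2$, so $W=1$. Thus (5) becomes

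$$(xy)z=x(yz)+c\,(xz)y$$

for some $c\in K$. Interchanging $x,y$ and dividing by $s$ gives $(xy)z=(xz)y+c\,x(yz)$. By (4), $c=1$, and so

$$(xy)z=x(yz)+(xz)y. \tag{7}$$

Adding (7) to its image under $y\leftrightarrow z$ gives $(1+s)\,x(yz)=0$. Hence $s=-1$, and (7) is the Jacobi identity. This proves $\mathcal V\subseteq\mathsf{qLie}$.

In $\mathsf{qLie}$, multiplication by $b$ is a derivation. Every multilinear polynomial can therefore be rewritten there as

$$f(x_1,\dots,x_m,b)=\sum_{i=1}^m f_i(x_1,\dots,x_ib,\dots,x_m), \tag{8}$$

with the $f_i$ multilinear. By induction, the multilinear part of the free quasi-Lie algebra on $m$ generators has dimension at most $(m-1)!$. It maps onto $P_m$, which has that dimension by (3). So every multilinear identity of $\mathcal V$ holds in $\mathsf{qLie}$, and hence in $\mathsf{Lie}$.

The following classical observation deals with the other identities.

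**Lemma 5.** *If a multihomogeneous polynomial is not an identity of $\mathsf{Lie}$, neither is its full linearisation.*

*Proof.* Expand all products as commutators in the free associative algebra. The result is nonzero, and this expansion commutes with linearisation. The linearisations of distinct associative words are sums over disjoint nonempty sets of words, so no cancellation occurs. ∎

Every identity of $\mathcal V$ therefore holds in $\mathsf{Lie}$, and

$$\mathsf{Lie}\subseteq\mathcal V\subseteq\mathsf{qLie}.$$

**If $\operatorname{char}K\ne2$, this proves $\mathcal V=\mathsf{Lie}$.**

## 5. Characteristic 2

Suppose that $\operatorname{char}K=2$. In a quasi-Lie algebra,

$$(x+y)^2=x^2+y^2,\qquad x^2y=0,$$

the second by (7). The squares thus span an ideal, which is the kernel of the map to the largest Lie quotient. (Compare Levine's description of free quasi-Lie rings [9].)

For a polynomial $f=\sum c_ww$, with the $w$ monomials, put $f^{[2]}=\sum c_ww^2$. Since $\mathcal V\supseteq\mathsf{Lie}$, the variety $\mathcal V$ is defined inside $\mathsf{qLie}$ by identities $f^{[2]}=0$ with $f$ multihomogeneous.

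The map $f\mapsto f^{[2]}$ is $K$-linear, and $f^{[2]}=f^2$ in $\mathsf{qLie}$ when $f$ has coefficients in $\mathbb F_2$. This has two consequences.

**(a)** *If $f=0$ in $\mathsf{Lie}$, then $f^{[2]}=0$ in $\mathsf{qLie}$.* The identities of $\mathsf{Lie}$ are spanned by those with coefficients in $\mathbb F_2$. In $\mathsf{qLie}$, each of these is a linear combination of squares, so its square is zero.

**(b)** *If $f^{[2]}=0$ in $\mathcal V$ and $g$ is the full linearisation of the multihomogeneous polynomial $f$, then $g^{[2]}=0$ in $\mathcal V$.* Substitute sums of new variables in $f^{[2]}$, use additivity of squaring, and take the component of degree 2 in every new variable.

**Lemma 6.** *If $\mathcal V\ne\mathsf{qLie}$, then $\mathcal V\subseteq\mathsf{qLie}'$.*

*Proof.* By (a), (b) and Lemma 5, there is a multilinear $f$ that is nonzero in $\mathsf{Lie}$ and satisfies $f^{[2]}=0$ in $\mathcal V$. Choose one of least degree $m+1$.

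Suppose that $(xy)^2\ne0$ in $\mathcal V$. Then $x^2\neq0$, so $m\ge1$. Write $f$ as in (8). Some $f_i$, say $f_1$, is nonzero in $\mathsf{Lie}$. By (a),

$$\sum_i f_i^{[2]}(x_1,\dots,x_ib,\dots,x_m)=0\quad\text{in }J. \tag{9}$$

Put $x=x_1$. By (7), the component of $J_1$ of bidegree $(2,2)$ is spanned by $(xb)^2$ and $x((xb)b)$. These two elements are independent. Indeed, the first is nonzero and vanishes in the free Lie algebra, while the second has the nonzero associative expansion $xxbb+bbxx$.

We can thus define a linear map $\theta_1\colon J_1\to F(x_1,\dots,x_m)$ by

$$xb\mapsto x,\qquad (xb)^2\mapsto x^2,\qquad x((xb)b)\mapsto0,$$

and by zero in all other bidegrees. No product of elements of $J_1$ has bidegree $(1,1)$. The products of homogeneous elements that have bidegree $(2,2)$ are multiples of $(xb)(xb)$ or of $x((xb)b)$. Since $x^2$ annihilates everything, $\theta_1$ is a homomorphism.

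For $j\ne1$, define $\theta_j$ on $J_j$ by setting $b=0$. By (2), these maps extend to a homomorphism on $J$, which kills $x_1$ and sends $x_1b$ to $x_1$. Applying it to (9) gives $f_1^{[2]}=0$ in $\mathcal V$, contradicting minimality. ∎

In $\mathsf{qLie}'$, all monomials of degree at least 2 have square zero. The only further identity $f^{[2]}=0$ that can be imposed is $x^2=0$. Hence $\mathcal V$ is $\mathsf{qLie}$, $\mathsf{qLie}'$ or $\mathsf{Lie}$.

## 6. The three varieties are LACC

Let $\mathcal V$ be one of the three varieties. It is not abelian, since it contains algebras with subalgebras that are not ideals.

A split extension of $B$ by $X$ in $\mathsf{qLie}$ or $\mathsf{Lie}$ is a semidirect product $B\ltimes X$, given by a homomorphism $B\to\operatorname{Der}X$, $b\mapsto D_b$. For $B,X\in\mathsf{qLie}'$, additivity of squaring shows that $B\ltimes X\in\mathsf{qLie}'$ exactly when

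$$(D_bx)^2=0\quad\text{for all }b\in B,\ x\in X. \tag{10}$$

Call these data a *$B$-action* in $\mathcal V$.

Let $B$ act on $X$ and $Y$, and let $Z=X+Y$ in $\mathcal V$. The algebra $Z[\delta]=Z\otimes K[\delta]/(\delta^2)$ is quasi-Lie and satisfies $(z+\delta z')^2=z^2$, so it belongs to $\mathcal V$. Derivations of $Z$ correspond to homomorphisms $Z\to Z[\delta]$ lifting the identity. The derivations $D_b$ of $X$ and $Y$ therefore extend uniquely to $Z$. By uniqueness, $b\mapsto D_b$ is still a homomorphism.

For $\mathsf{qLie}'$, condition (10) also holds on $Z$. This is because $Z$ is spanned by $X$, $Y$ and products, and $D_b$ sends a product to a sum of products.

Thus $B$ acts on $Z$. A homomorphism from $Z$ to another $B$-action is equivariant as soon as it is so on $X$ and $Y$. Hence coproducts of $B$-actions are computed in $\mathcal V$. By the universal property of $B+X$, the algebra $B\flat X$ is the free $B$-action on $X$. Free functors preserve coproducts, so (1) is an isomorphism.

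It remains to distinguish the three varieties in characteristic 2. Let $X=\mathfrak m/\mathfrak m^3$, where $\mathfrak m=(u,v)\subset K[u,v]$. This algebra is commutative and its triple products vanish, so $X\in\mathsf{qLie}'$. Since $u^2\ne0$, it is not a Lie algebra.

Now let the one-dimensional Lie algebra $Kb$ act on $X$ by $D_b=v\,\partial/\partial u$. The semidirect product is quasi-Lie, but $(bu)^2=v^2\ne0$, so it is not in $\mathsf{qLie}'$. This completes the proof of the Theorem. ∎

## 7. Several operations

The same argument answers part of the question in [6, §8.4].

**Corollary.** *Let $\mathcal V$ be a variety of vector spaces over an infinite field with multilinear operations of arities at least 2, finitely many of which are binary. If $\mathcal V$ is non-abelian and LACC, then it is term equivalent to $\mathsf{Lie}$, $\mathsf{qLie}'$ or $\mathsf{qLie}$.*

*Proof.* Lemma 1 holds with the same proof. It shows inductively that every operation is a linear combination of composites of binary ones, so $E\ne0$. Section 3 uses only Lemma 1 and $0<\dim E<\infty$, and gives $\dim E=1$. Thus $\mathcal V$ is term equivalent to a variety with one binary operation, and the Theorem applies. ∎
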